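\documentclass[leqno,11pt]{amsart}

\usepackage{palatino}
\usepackage[mathcal]{euler}
\usepackage{amssymb,amsmath,amsthm,enumerate,slashed}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Index}{Index}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[The Connes-Kasparov Isomorphism]{The Connes-Kasparov Isomorphism:\\ A Short Proof Using the Poincar\'e Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

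\begin{document}

\begin{abstract}
We give a short proof of the Connes-Kasparov isomorphism for connected, linear, real reductive groups. It needs neither the classification of tempered representations nor Banach $KK$-theory. Starting from Kasparov's theorem on the Dirac element, we shall show that every $K$-theory class can be deformed, along a straight line, to an automorphism of a contractible de Rham complex. The invertibility of the operators on that line comes from a supremum-norm estimate in the Poincar\'e lemma and from Harish-Chandra's bound for the basic spherical function.
\end{abstract}

\maketitle

\section{Introduction}

A continuous, compactly supported function $f$ on a locally compact group $G$ acts on $L^2(G)$ as the convolution operator
\[
\lambda(f)=\int_G f(g)\lambda(g)\,dg ,
\]
and the norm closure of these operators is the reduced $C^*$-algebra $C^*_r(G)$. For a real reductive group, the spectrum of this algebra is the tempered dual, whose description takes up a large part of representation theory. Its $K$-theory is much easier to describe. Connes and Kasparov predicted that it has a basis consisting of indices of Dirac operators on the symmetric space of $G$; see \cite[\S4]{BCH}. Our purpose is to give a short proof of this \emph{Connes-Kasparov isomorphism}.

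The existing proofs are of two kinds. Those of the first kind determine the tempered dual and then compare it with the list of Dirac operators. This was done for complex groups by Penington and Plymen \cite{PP}, outlined in general by Wassermann \cite{Was}, and carried out in full by Clare, Higson, Song and Tang \cite{CHST,CHS}. The proofs of Higson \cite{Hig08} and Afgoustidis \cite{Afg} through the Mackey analogy also belong here; see \cite{BHY} for a recent perspective. For general $G$, all of them rest on deep classification theorems.

The second kind of proof is due to Lafforgue \cite{Laf02,LafICM}, and it is the one closest to ours. Kasparov \cite{Kas} had proved that the index homomorphism is injective, and that it is surjective precisely when a certain element $\gamma$ acts as the identity on $K$-theory. To verify this condition Lafforgue develops a $KK$-theory for Banach algebras, with a descent map for unconditional completions of $C_c(G)$. He connects $\gamma$ to $1$ in that theory, using representations of slow exponential growth and a family of Sobolev $L^p$-norms with $2\le p\le\infty$. Finally he shows that a variant of the Schwartz algebra is closed under holomorphic functional calculus in $C^*_r(G)$. Higson has lectured on a version of this proof that is organized around rapid decay and weighted $L^2$-spaces \cite{Hig25}.

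We shall also start from Kasparov's theorem, but we shall need none of those three steps. The element $\gamma-1$ is represented by a weighted de Rham complex with differential $\partial$ and a contracting homotopy $h$. An invertible matrix $u$ over the group algebra acts on this complex. If it commuted with $\partial$, then $\gamma-1$ would annihilate its $K$-theory class. It does not, but
\[
u-h[\partial,u]
\]
does, and so the only issue is whether the segment joining these two operators consists of invertibles. Our weight is approximately $\exp(-r^2/R)$ near the base point, where $R$ is a large parameter. In the supremum norm, $[\partial,u]$ then has size $R^{-1}$ on forms, while $h$ has size $R^{1/2}$, so the correction is small. It need not be small in the Hilbert space norm. But it is compact, and this allows us to carry invertibility over from one norm to the other. All the $K$-theory is therefore $C^*$-algebraic, and the second norm serves only to bound a spectral radius.

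The idea of combining the Poincar\'e lemma in the supremum norm with exponential weights and a rapid decay estimate is Lafforgue's; see \cite[\S\S1.5--1.6]{LafICM}. The weighted differential is Witten's \cite{Wit}, and flattening the weight to gain approximate equivariance is a device familiar from \cite{HKT}. What we believe to be new is the correction of $u$ to a chain map, and its use in place of a homotopy from $\gamma$ to $1$. The argument proves the isomorphism theorem of \cite{CHST} in full. It does not give the description of the tempered dual that is also obtained there.

{\bf Notes on Terminology.} \emph{Real reductive group} will mean a linear connected reductive group in the sense of \cite[\S I.1]{Knapp}. We fix such a group $G$, a maximal compact subgroup $K$, a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak s$ and an Iwasawa decomposition. The symmetric space $X=G/K$ is complete and simply connected, and its sectional curvatures lie in $[-\kappa^2,0]$ for some $\kappa>0$. We write $o=eK$ and
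\[
n=\dim X,\qquad r(x)=\dist(o,x),\qquad \ell(g)=\dist(o,go).
\]
We assume that $n\ge1$, since the theorem is immediate for compact groups. A bounded operator \emph{commutes} with a closed operator if it preserves the domain and commutes with it there.

\section{The Connes-Kasparov Index Homomorphism}

In this section we shall state the theorem and recall Kasparov's reduction of it.

\subsection*{Statement of the Theorem}

A \emph{spin module} is a finite-dimensional $\mathbb Z_2$-graded Hilbert space $S$ with compatible actions of $K$ and of $\Cliff(\mathfrak s)$, or of $\Cliff(\mathfrak s\oplus\R)$ if $n$ is odd. Let $R_{\spin}(K,\mathfrak s)$ be the Grothendieck group of spin modules, modulo the relation that reversing the grading changes the sign. The Dirac operator $\slashed D_S$ on the Hilbert module $[C^*_r(G)\otimes S]^K$ has an index in $K_n(C^*_r(G))$. See \cite[\S5]{CHST} for these definitions.

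\begin{theorem}[Connes-Kasparov Isomorphism]\label{thm-main}
For every real reductive group $G$, the homomorphism
\[
R_{\spin}(K,\mathfrak s)\longrightarrow K_n(C^*_r(G)),\qquad [S]\longmapsto\Index(\slashed D_S),
\]
is an isomorphism, and $K_{n+1}(C^*_r(G))=0$.
\end{theorem}

\subsection*{The Gamma Element}

Let $C_\tau(X)$ be the graded $C^*$-algebra of $C_0$-sections of the Clifford algebra bundle of $T^*X$. It acts on $L^2(X,\Lambda T^*X)$, a real covector $\xi$ acting as the sum $c(\xi)$ of exterior and interior multiplication. The \emph{Dirac element} $\alpha\in KK^G(C_\tau(X),\C)$ is given by the operator $F_0=D_0(1+D_0^2)^{-1/2}$ on this space, where $D_0=d+d^*$. The \emph{dual Dirac element} $\beta\in KK^G(\C,C_\tau(X))$ is given by Clifford multiplication by the one-form $d\sqrt{1+r^2}$ on $C_\tau(X)$. One defines
\[
\gamma=\beta\otimes_{C_\tau(X)}\alpha\in KK^G(\C,\C).
\]
By descent, these elements induce maps $\alpha_*$, $\beta_*$ and $\gamma_*=\alpha_*\beta_*$ on the $K$-theory of reduced crossed products.

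\begin{theorem}[{Kasparov \cite[\S\S3--5]{Kas}}]\label{thm-kasparov}
The product $\alpha\otimes_\C\beta$ is the identity of $C_\tau(X)$. In particular $\beta_*\alpha_*=1$.
\end{theorem}

The crossed product $C_\tau(X)\rtimes_rG$ is Morita equivalent to $\Cliff(\mathfrak s)\rtimes K$. Since $K$ is connected, its $K$-theory is $R_{\spin}(K,\mathfrak s)$ in degree $n$ and zero in degree $n{+}1$ \cite[\S3]{EP}. Under this standard identification, $\alpha_*$ is the index homomorphism of Theorem~\ref{thm-main}; see \cite{Kas} and \cite[\S4]{BCH}. So Theorem~\ref{thm-main} is a consequence of the following statement, whose proof occupies the rest of the paper.

\begin{theorem}\label{thm-gamma}
The map $\gamma_*$ is the identity on $K_*(C^*_r(G))$.
\end{theorem}

\section{Rapid Decay and Approximate Inverses}

In this section we shall gather the harmonic analysis that we need. Let
\[
\Xi(g)=\int_Ke^{-\rho(H(g^{-1}k))}\,dk
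\]
be the basic spherical function, where $H(kan)=\log a$ and $\rho$ is the half-sum of the positive restricted roots. Harish-Chandra proved that
\begin{equation}\label{eq-hc}
\int_G\Xi(g)^2\,(1+\ell(g))^{-2\nu}\,dg<\infty\quad\text{for some $\nu>0$.}
\end{equation}
See \cite[\S\S4.5 and 5.1]{Wal}. The next lemma goes back to Herz \cite{Herz} (see also \cite{CPS}), and the averaging in its proof is the method of \cite{CHH}.

\begin{lemma}\label{lem-rd}
There is a constant $C$ such that $\|\lambda(f)\|\le C(1+L)^\nu\|f\|_{L^2}$ whenever $f\in C_c(G)$ is supported in $\{\ell\le L\}$.
\end{lemma}

\begin{proof}
Given unit vectors $\xi,\eta\in L^2(G)$, put $\xi^\#(x)=(\int_K|\xi(kx)|^2dk)^{1/2}$, and likewise for $\eta$. These are left $K$-invariant unit vectors. By Minkowski's inequality,
\[
\Bigl(\int_{K\times K}|\langle\lambda(kgk')\xi,\eta\rangle|^2\,dk\,dk'\Bigr)^{1/2}\le\int_G\xi^\#(g^{-1}x)\,\eta^\#(x)\,dx .
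\]
Write $x=kan$ and $dx=e^{2\rho(\log a)}dk\,da\,dn$. By the Cauchy-Schwarz inequality, the integral over $AN$ on the right is at most $e^{-\rho(H(g^{-1}k))}$, so the right-hand side is at most $\Xi(g)$. The set $\{\ell\le L\}$ is $K$-bi-invariant. So by \eqref{eq-hc}, the $L^2$-norm of $\langle\lambda(\cdot)\xi,\eta\rangle$ over it is at most $C(1+L)^\nu$. Now pair this function with $f$.
\end{proof}

If $b$ is a matrix-valued function on $G$, we write $|b|$ for its pointwise norm. The following is the usual spectral radius argument for groups with rapid decay; compare \cite{Laf00}.

\begin{lemma}\label{lem-inverse}
If $u\in1+\Mat_m(C_c(G))$ is invertible over the unitalization of $C^*_r(G)$, then there is some $v\in1+\Mat_m(C_c(G))$ with
\[
\|\lambda(|1-uv|)\|\le\tfrac12\quad\text{and}\quad\|\lambda(|1-vu|)\|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
Choose $v_0\in1+\Mat_m(C_c(G))$ so that $b=1-uv_0$ and $b'=1-v_0u$ have $C^*$-norm less than one. If $v=v_0(1+b+\dots+b^{j-1})$, then $1-uv=b^j$ and $1-vu=(b')^j$. If $b$ is supported in $\{\ell\le L\}$, then $b^j$ is supported in $\{\ell\le jL\}$. So, using the Hilbert-Schmidt norm on matrices to define $L^2$-norms,
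\[
\|\lambda(|b^j|)\|\le C(1+jL)^\nu\|b^j\|_{L^2}\le C(1+jL)^\nu\,\|\lambda(b)\|^{j-1}\|b\|_{L^2}.
\]
This tends to zero as $j\to\infty$, and the same applies to $b'$.
\end{proof}

\section{A Weighted de Rham Complex}

In this section we shall represent $\gamma-1$ by a contractible complex that depends on a parameter $R\ge1$. Constants written $C$ are independent of $R$.

\subsection*{The Differential}

Let $(\Omega,d)$ be the augmented de Rham complex of $X$. Thus $\Omega^{-1}=\C$, and $d$ includes $\C$ into $\Omega^0$ as the constant functions. We regard $\C$ as the space of functions on an extra point $*$, of mass one and fixed by $G$. For $p=2,\infty$ we write
\[
L^p=\C\oplus L^p(X,\Lambda T^*X).
\]
The group $G$ acts isometrically on both spaces. Fix $T=n(2+\kappa)$. By volume comparison, $e^{-Tr}$ is integrable on $X$.

\begin{definition}
Put $\varphi(t)=T(\sqrt{R^2+t^2}-R)$. Let $\phi=\varphi\circ r$ on $X$, and $\phi(*)=0$. Define
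\[
\partial=e^{-\phi}\,d\,e^{\phi}\qquad\text{and}\qquad\delta_g=\partial-g\partial g^{-1}\quad(g\in G).
\]
\end{definition}

On forms, $\partial=d+d\phi\wedge{}$, and $\delta_g$ is exterior multiplication by $d\phi-g\,d\phi$. In degree $-1$ we have $\partial1=e^{-\phi}$ and $\delta_g1=e^{-\phi}-ge^{-\phi}$. The function $\varphi$ is convex and $T$-Lipschitz, it vanishes at zero, and for $t\ge0$ it satisfies
\begin{equation}\label{eq-varphi}
Tt-TR\le\varphi(t)\qquad\text{and}\qquad\tfrac T3\min(t,t^2/R)\le\varphi(t)\le Tt^2/2R .
\end{equation}
In particular $e^{-\phi}$ is square-integrable and vanishes at infinity.

\begin{lemma}\label{lem-delta}
For all $g\in G$ and $x\in X$,
\[
|d\phi-g\,d\phi|(x)\le\frac{T\,\ell(g)}{\max(R,\,r(x)-\ell(g))}.
\]
\end{lemma}

\begin{proof}
For $y\in T_xX$ let $\Phi(y)=y\,(R^2+|y|^2)^{-1/2}$. The gradients of $\phi$ and $g\phi$ at $x$ are $-T\Phi(\exp_x^{-1}o)$ and $-T\Phi(\exp_x^{-1}go)$. Since the curvature is nonpositive, $\exp_x^{-1}$ does not increase distances. So the segment joining the two arguments has length at most $\ell(g)$, and $|y|\ge r(x)-\ell(g)$ along it. Finally, the derivative of $\Phi$ at $y$ has norm at most $(R^2+|y|^2)^{-1/2}$.
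\end{proof}

\subsection*{A Contracting Homotopy}

We shall combine two classical operators. The first is de Rham's regularization. Identify $X$ with the group $AN$, so that the metric is left-invariant. For $Y\in\mathfrak a\oplus\mathfrak n$, viewed as a left-invariant vector field, let $\tau_Y$ be right translation by $\exp Y$. Fix a smooth function $\psi$ on $\mathfrak a\oplus\mathfrak n$ with integral one and small support near zero, and put
\[
M=\int\tau_Y^*\,\psi(Y)\,dY,\qquad Q=-\int\!\!\int_0^1\tau_{sY}^*\,\iota_Y\,ds\;\psi(Y)\,dY .
\]
Set $M=1$ in degree $-1$, and $Q=0$ in degrees $-1$ and $0$. Then $dM=Md$, and Cartan's formula gives $dQ+Qd=1-M$. On $X$, both operators commute with left translations, and they have integral kernels supported in $\{\dist(x,y)\le1\}$. The kernel of $M$ is smooth and bounded. The substitution $Z=sY$ gives
\[
Q=-\int\tau_Z^*\,\iota_Z\,q(Z)\,dZ,\qquad q(Z)=\int_0^1\psi(Z/s)\,s^{-n-1}ds=O(|Z|^{-n}),
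\]
and so $|Q(x,y)|\le C\dist(x,y)^{1-n}$.

The second is Poincar\'e's operator $P$, which satisfies $dP+Pd=1$ on $\Omega$. On functions it is evaluation at $o$. In positive degrees it is
\[
P\omega=\int_0^1\sigma_s^*(\iota_E\omega)\,\frac{ds}s,
\]
where $E=r\,\partial/\partial r$ and $\sigma_s(\exp_oy)=\exp_o(sy)$. Nonpositive curvature makes each $\sigma_s$ distance-nonincreasing. So if $x_t$ is the point at distance $t$ from $x$ on the geodesic from $x$ to $o$, then
\begin{equation}\label{eq-poincare}
|P\omega(x)|\le\int_0^{r(x)}|\omega(x_t)|\,dt .
\end{equation}

\begin{definition}
We define $h=e^{-\phi}(Q+PM)e^{\phi}$. It has degree $-1$, and $\partial h+h\partial=1$ on $\Omega$.
\end{definition}

\begin{proposition}\label{prop-h}
The operator $h$ is bounded on $L^2$ and on $L^\infty$. Moreover:
\begin{enumerate}[\rm(i)]
\item If $\chi$ is the characteristic function of the union of $*$ and a ball in $X$, then $h\chi$ is a limit, in the operator norms of $L^2$ and $L^\infty$ simultaneously, of operators with bounded, compactly supported kernels.
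\item The operator norm of $h\delta_g$ on $L^\infty$ is $O(R^{-1/2})$ as $R\to\infty$, uniformly for $g$ in compact sets.
\end{enumerate}
\end{proposition}

\begin{proof}
On functions, $h$ is the functional $f\mapsto M(e^\phi f)(o)$, whose kernel is bounded and supported in the unit ball. In positive degrees, apply \eqref{eq-poincare} to the kernel of $M$. If $\dist(x_t,y)\le1$, then the convexity of $\varphi$ gives
\[
\phi(x)-\phi(y)\ge\varphi(r(x))-\varphi(r(x)-t)-T\ge\varphi(t)-T .
\]
Therefore
\begin{equation}\label{eq-kernel}
|h(x,y)|\le C\,\frac{\mathbf 1_{\{\dist(x,y)\le1\}}}{\dist(x,y)^{n-1}}+C\int_0^{r(x)}e^{-\varphi(t)}\,\mathbf 1_{\{\dist(x_t,y)\le1\}}\,dt .
\end{equation}

The last integrand vanishes unless $|t-\dist(x,y)|\le1$. So by \eqref{eq-varphi}, for fixed $R$ the kernel is bounded by a multiple of
\[
\bigl(1+\dist(x,y)^{1-n}\bigr)\,e^{-T\dist(x,y)} .
\]
This function is symmetric and $G$-invariant, and it is integrable in $y$. Schur's test shows that $h$ is bounded on both spaces. It also shows that the operators obtained by restricting the kernel to $\{1/j\le\dist(x,y)\le j\}$ converge to $h$ in both operator norms. This proves (i).

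For (ii), integrate \eqref{eq-kernel} in $y$ and use \eqref{eq-varphi}:
\[
\int_X|h(x,y)|\,dy\le C+C\int_0^\infty e^{-\varphi(t)}\,dt\le CR^{1/2}.
\]
By Lemma~\ref{lem-delta}, the norm of $h\delta_g$ on bounded forms is then at most $C\ell(g)R^{-1/2}$. In degree $-1$ we have $h\delta_g1=M(1-e^{\phi-g\phi})(o)$. This is $O(R^{-1})$, because $\phi$ is $O(R^{-1})$ on compact sets.
\end{proof}

\subsection*{The Associated Fredholm Module}

Write $H=L^2$, graded by the parity of the degree. Since $X$ is complete, the minimal and maximal closed extensions of $\partial$ on $H$ agree (compare \cite{Che}), and from now on $\partial$ denotes this extension. The identity $\partial h+h\partial=1$ passes from compactly supported smooth elements to their closure. So $h$ preserves $\dom\partial$, and the identity holds there.

It follows that the range of $\partial$ is the closed subspace $Z=\ker\partial$, and that $\partial\colon Z^\perp\cap\dom\partial\to Z$ has a bounded inverse. Hence the self-adjoint operator $D=\partial+\partial^*$ is invertible, and
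\[
F=D|D|^{-1}
\]
is a self-adjoint involution that exchanges $Z$ and $Z^\perp$. It raises degree by one on $Z^\perp$ and lowers it by one on $Z$.

\begin{proposition}\label{prop-gamma}
For every $R\ge1$, the pair $(H,F)$ represents $\gamma-1$ in $KK^G(\C,\C)$.
\end{proposition}

\begin{proof}
Let $\xi=d\sqrt{R^2+r^2}$. Extending operators on forms by zero on $\C$, we have $D=D_0+Tc(\xi)$ up to an operator of finite rank. So $D$ is a bounded perturbation of $D_0$, and its resolvents are locally compact by Rellich's lemma. We shall use the strongly convergent principal value
\[
F=\frac1\pi\int_{-\infty}^\infty(D+it)^{-1}dt .
\]
It gives the norm-convergent integral
\[
gFg^{-1}-F=\frac1\pi\int_{-\infty}^\infty(gDg^{-1}+it)^{-1}(\delta_g+\delta_g^*)(D+it)^{-1}dt .
\]
By Lemma~\ref{lem-delta} this is compact, and it is norm-continuous in $g$. So $(H,F)$ is an equivariant cycle. The summand $\C$ is odd, so the class of the cycle is $[F']-1$, where $F'$ is the compression of $F$ to $L^2(X,\Lambda T^*X)$.

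The form $\xi$ represents $\beta$, since it differs from $d\sqrt{1+r^2}$ by a form that vanishes at infinity. By the characterization of the Kasparov product \cite[\S2]{Kas}, to prove $[F']=\gamma$ it suffices to check that $F'$ is an $F_0$-connection and that $F'c(\xi)+c(\xi)F'$ is positive modulo compact operators.

The first condition holds because $F'-F_0$ is locally compact. Indeed, a bounded perturbation of $D_0$ changes its bounded transform by a locally compact operator, and $F-D(1+D^2)^{-1/2}$ is a $C_0$-function of $D$.

For the second, let $W=Dc(\xi)+c(\xi)D$. The symbol of $D_0$ anticommutes with $c(\xi)$. So up to finite rank, $W$ is the sum of $2T|\xi|^2$ and a bundle endomorphism of norm at most $n|\nabla\xi|$. Hessian comparison gives $0\le\nabla^2(r^2/2)\le1+\kappa r$, and hence
\[
|\nabla\xi|\le(2+\kappa r)(R^2+r^2)^{-1/2}\le2+\kappa=T/n .
\]
As $|\xi|\to1$ at infinity, $W$ is the sum of a bounded positive operator, a compactly supported bundle endomorphism and an operator of finite rank. The condition now follows from the formula
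\[
Fc(\xi)+c(\xi)F=\frac1\pi\int_{-\infty}^\infty(D+it)^{-1}\,W\,(D-it)^{-1}dt. \qedhere
\]
\end{proof}

\section{Chain Maps and K-Theory}

In this section we shall describe the action of $\gamma-1$ on $K_1$, and show that it vanishes on automorphisms of the complex.

Let $\Gamma$ be either $G$ or $G\times\R$, with $\R$ acting trivially on $X$. In both cases $\Gamma$ is a real reductive group, and $(H,F)$ is a $\Gamma$-equivariant cycle. Bott periodicity identifies $K_0(C^*_r(G))$ with $K_1(C^*_r(G\times\R))$, compatibly with the action of this cycle. So to prove Theorem~\ref{thm-gamma} it suffices to show that $(H,F)$ acts as zero on $K_1(C^*_r(\Gamma))$.

Every class in this group is represented by an invertible element $u=1+a$ with $a\in\Mat_m(C_c(\Gamma))$. Form the Hilbert space $\mathcal H=L^2(\Gamma;H\otimes\C^m)$ and the $C^*$-algebra
\[
J=\mathfrak K(H)\otimes\Mat_m(C^*_r(\Gamma)),
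\]
which acts on it. Operators on $H$ act on $\mathcal H$ pointwise, and we keep the same names for them. Put
\[
(U_g\zeta)(g')=g\cdot\zeta(g^{-1}g')\qquad\text{and}\qquad\widehat u=1+\int_\Gamma a(g)U_g\,dg .
\]

\begin{definition}
Let $\mathcal G$ be the group of invertible multipliers $w$ of $J$ that preserve degree and satisfy $[F,w]\in J$. For $w\in\mathcal G$, define
\[
\Index(w)\in K_1(J)\cong K_1(C^*_r(\Gamma))
\]
to be the class of the restriction of $wFw^{-1}F\in1+J$ to the even part of $\mathcal H$.
\end{definition}

The index is constant along norm-continuous paths in $\mathcal G$, and it is zero if $w$ commutes with $F$. The descent of $(H,F)$ is the cycle $(H\otimes C^*_r(\Gamma),F\otimes1)$, with the diagonal action of $\Gamma$. So $\widehat u\in\mathcal G$, and in the quasi-homomorphism picture of $KK$-theory \cite[\S17.6]{Bla}, Proposition~\ref{prop-gamma} says that
\begin{equation}\label{eq-action}
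\gamma_*[u]-[u]=\Index(\widehat u).
\end{equation}

\begin{proposition}\label{prop-vanishing}
If $w\in\mathcal G$, and if $w$ and $w^{-1}$ commute with $\partial$, then $\Index(w)=0$.
\end{proposition}

\begin{proof}
Let $Z$ now denote the kernel of $\partial$ in $\mathcal H$. The projection onto $Z$ is $F_+F_-$, where $F_\pm$ is the component of $F$ of degree $\pm1$. As $w$ preserves degree, it commutes modulo $J$ with $F_\pm$, and hence with this projection. Both $w$ and $w^{-1}$ preserve $Z$. So $w$ is triangular with respect to $Z\oplus Z^\perp$, its diagonal entries $p$ and $q$ are invertible, and its off-diagonal entry lies in $J$. Scaling that entry to zero joins $w$ to $p\oplus q$ in $\mathcal G$.

Let $p'=FpF$, which acts on $Z^\perp$, and note that $p'-q\in J$. Let $b=|D|^{-1}$, which preserves $Z^\perp$ and the degree. The inverse of $\partial\colon Z^\perp\cap\dom\partial\to Z$ is $bF$. So the relation $\partial w=w\partial$ gives $q\,bF=bF\,p$ on $Z$, that is, $qb=bp'$ on $Z^\perp$. Hence for $\varepsilon>0$,
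\[
q_\varepsilon:=(b+\varepsilon)\,p'\,(b+\varepsilon)^{-1}=q+(p'-q)\,\varepsilon(b+\varepsilon)^{-1}.
\]
These operators are invertible and lie in $q+J$. As $\varepsilon\to\infty$ they converge in norm to $p'$. As $\varepsilon\to0$ they converge in norm to $q$, because $p'-q\in J$ and the self-adjoint contractions $\varepsilon(b+\varepsilon)^{-1}$ converge strongly to zero on $H$. So $p\oplus q$ is joined in $\mathcal G$ to $p\oplus p'$, which commutes with $F$.
\end{proof}

\section{Proof of the Connes-Kasparov Isomorphism}

It remains to join $\widehat u$ to an operator that satisfies the hypotheses of Proposition~\ref{prop-vanishing}.

\subsection*{Comparison of Two Norms}

For $p=2,\infty$, let $\mathcal L^p$ be the Banach space of jointly measurable sections $\zeta(g,x)$ for which the norm
\[
\Bigl(\int_\Gamma\|\zeta(g,\cdot)\|^2_{L^p\otimes\C^m}\,dg\Bigr)^{1/2}
\]
is finite. Thus $\mathcal L^2=\mathcal H$. Write $\|\cdot\|_p$ for the operator norm on $\mathcal L^p$. If operators $A_g$ on $L^p\otimes\C^m$ have norms at most $\mu(g)$, with $\mu\in C_c(\Gamma)$, then Minkowski's inequality gives
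\begin{equation}\label{eq-minkowski}
\Bigl\|\int_\Gamma A_gU_g\,dg\Bigr\|_p\le\|\lambda(\mu)\|\le\|\mu\|_{L^1}.
\end{equation}
The operators $A_g$ that we shall use are given by measurable kernels or are multiplication operators, and the integrals are taken pointwise almost everywhere.

\begin{definition}
Let $\mathcal B$ be the Banach algebra of operators on $\mathcal L^2+\mathcal L^\infty$ that restrict to bounded operators on $\mathcal L^2$ and on $\mathcal L^\infty$, normed by the larger of the two operator norms. Let $\mathcal I$ be the two-sided ideal of those with range in $\mathcal L^2\cap\mathcal L^\infty$, and let $\overline{\mathcal I}$ be its closure.
\end{definition}

\begin{lemma}\label{lem-transfer}
Let $x,y\in\mathcal B$. Suppose that $x-y\in\overline{\mathcal I}$, that $\|y\|_{\mathcal B}<1$, and that $\|x\|_\infty<1$. Then the spectral radius of $x$ on $\mathcal H$ is less than one.
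\end{lemma}

\begin{proof}
The hypotheses persist when $x$ and $y$ are multiplied by a scalar of modulus at most one. So it suffices to show that $1-x$ is bijective on $\mathcal H$. After a small change in $y$ we may assume that $x-y\in\mathcal I$. Then
\[
1-x=(1-y)(1-f),\qquad f=(1-y)^{-1}(x-y)\in\mathcal I,
\]
and $1-f$ is bijective on $\mathcal L^\infty$. If $\zeta\in\mathcal H$ and $\zeta=f\zeta$, then $\zeta\in\mathcal L^\infty$, and so $\zeta=0$. Given any $\zeta\in\mathcal H$, solve $(1-f)\eta=f\zeta$ in $\mathcal L^\infty$. Then $\eta=f\zeta+f\eta$ lies in $\mathcal H$, and $(1-f)(\zeta+\eta)=\zeta$.
\end{proof}

\subsection*{Correction to a Chain Map}

For any $u=1+a$ with $a\in\Mat_m(C_c(\Gamma))$, the operator $\widehat u$ preserves $\dom\partial$, and
\[
[\partial,\widehat u]=\int_\Gamma a(g)\,\delta_g\,U_g\,dg .
\]
By \eqref{eq-minkowski}, both $\widehat u$ and this commutator belong to $\mathcal B$. Define $\Theta_u=h[\partial,\widehat u]$.

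\begin{lemma}\label{lem-correction}
The operator $\Theta_u$ preserves degree, and:
\begin{enumerate}[\rm(i)]
\item $\widehat u-\Theta_u$ commutes with $\partial$;
\item $\Theta_u$ belongs to $\overline{\mathcal I}$, and its restriction to $\mathcal H$ belongs to $J$;
\item $\|\Theta_u\|_\infty=O(R^{-1/2})$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\dom\partial$ we have $1-h\partial=\partial h$, and so
\[
\widehat u-\Theta_u=\partial(h\widehat u)+(h\widehat u)\partial .
\]
This proves (i). Item (iii) follows from Proposition~\ref{prop-h}(ii) and \eqref{eq-minkowski}.

For (ii), fix $R$ and let $\chi$ be as in Proposition~\ref{prop-h}(i). As the ball grows, $(1-\chi)\delta_g$ tends to zero in the operator norms of $L^2$ and $L^\infty$, uniformly for $g$ in compact sets. On forms this is Lemma~\ref{lem-delta}, and in degree $-1$ it follows from the decay of $e^{-\phi}$. So $\Theta_u$ is a limit in $\mathcal B$ of operators $h\chi[\partial,\widehat u]$, and therefore of operators $f[\partial,\widehat u]$ in which $f$ has a bounded, compactly supported kernel. Such an $f$ belongs to $\mathcal I$, so $f[\partial,\widehat u]\in\mathcal I$. Moreover $f$ is compact on $H$. So $g\mapsto f\delta_g\,g$ is a norm-continuous family of compact operators, and $f[\partial,\widehat u]\in J$.
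\end{proof}

\subsection*{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm-gamma}]
Let $u\in1+\Mat_m(C_c(\Gamma))$ be invertible, and choose $v$ by applying Lemma~\ref{lem-inverse} to $\Gamma$. By \eqref{eq-minkowski},
\[
\|1-\widehat u\,\widehat v\|_{\mathcal B}\le\tfrac12\quad\text{and}\quad\|1-\widehat v\,\widehat u\|_{\mathcal B}\le\tfrac12 .
\]
The operators $\widehat u$ and $\widehat v$ do not depend on $R$. For $0\le s\le1$ put
\[
w_s=\widehat u-s\Theta_u\qquad\text{and}\qquad w'_s=\widehat v-s\Theta_v .
\]
By Lemma~\ref{lem-correction}, the difference between $1-w_sw'_s$ and $1-\widehat u\,\widehat v$ lies in $\overline{\mathcal I}$, and its norm on $\mathcal L^\infty$ is $O(R^{-1/2})$, uniformly in $s$. The same is true for the products in the opposite order. Fix $R$ so large that all these norms are less than $\frac12$.

By Lemma~\ref{lem-transfer}, the operators $1-w_sw'_s$ and $1-w'_sw_s$ have spectral radius less than one on $\mathcal H$. So each $w_s$ is invertible. Since $\Theta_u\in J$, the $w_s$ form a path in $\mathcal G$, starting at $\widehat u$.

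At the other end, $w_1$ and $w'_1$ commute with $\partial$. Since $\partial$ is closed, so does the norm-convergent sum
\[
w_1^{-1}=w'_1\sum_{j\ge0}(1-w_1w'_1)^j .
\]
Therefore, by \eqref{eq-action} and Proposition~\ref{prop-vanishing},
\[
\gamma_*[u]-[u]=\Index(\widehat u)=\Index(w_1)=0. \qedhere
\]
\end{proof}

With Theorem~\ref{thm-kasparov}, this shows that $\alpha_*$ and $\beta_*$ are mutually inverse in both degrees, and Theorem~\ref{thm-main} is proved.

\begin{remark}
Theorem~\ref{thm-kasparov} applies equally to the full $C^*$-algebra, for which Theorem~\ref{thm-gamma} is false when $G$ is noncompact and has property (T). In our argument the two algebras are distinguished by Lemma~\ref{lem-inverse}. It turns invertibility in $C^*_r(G)$ into an estimate on absolute values, and such an estimate holds on $\mathcal L^\infty$ just as well as on $\mathcal H$.
\end{remark}

\end{document}
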